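# A Short Proof of Uniformly Valid Inference in Constrained Conditional Moment Restriction Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernozhukov, Newey, and Santos (2023) justify their tests of shape restrictions through two coupling theorems, one for a constrained GMM statistic and one for its bootstrap analogue. In this paper we derive both from four short lemmas. The two statistics have the same algebraic form, so one expansion serves for both. The local parameter space is moved from the estimator to the truth by a second difference bound and, for nonlinear equality constraints, a Newton scheme. The argument uses no peeling, no maximal inequality for empirical processes, and no implicit function theorem, and it removes two rate requirements. We also restore two conditions that the original proof of the bootstrap theorem uses but its statement omits. Examples show that neither can be dropped.

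## 1 Introduction

Economic theory rarely supplies a functional form, but it often supplies a shape, such as monotonicity, concavity, or the Slutsky inequalities. Inference under such restrictions is delicate because the law of a constrained statistic depends on how close the inequalities are to binding (Andrews, 2000). Chernozhukov, Newey, and Santos (2023), henceforth CNS, solve this problem for partially identified conditional moment models with nonlinear, infinite dimensional constraints. Their Theorem 3.1 couples a minimized GMM criterion with a functional of a Gaussian process. Their Theorem 3.2 bounds the bootstrap statistic from below by a copy of that functional. Uniform size control follows from the two together.

CNS reach these results through three auxiliary theorems and more than fifteen lemmas. We shorten the route with three observations.

First, the sample moments at a local alternative equal the moments at the base point plus the numerical derivative used in the bootstrap. One expansion of that derivative therefore couples both statistics.

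Second, the criterion is a norm, so the rate of convergence follows from the triangle inequality. The stochastic bound this needs is inherited from the Gaussian coupling, which is assumed in any case.

Third, the constraints can be compared directly at the four corners of a parallelogram, without Taylor expansions at two base points. A direction that is feasible in the bootstrap then satisfies the inequalities at the truth exactly and the equalities nearly. A Newton scheme that preserves the inequalities removes the remaining error. This replaces a direct sum decomposition of the sieve, an implicit function theorem, and a separate perturbation argument. It also gives a smaller error, which is why two rate requirements disappear.

We follow the April 2022 draft of CNS, which contains their proofs, and keep its numbering. Theorem 3.1 is proved as stated there. Theorem 3.2 is false as printed in that draft, because its statement omits two conditions on which its proof relies. We prove it with those conditions restored and give a counterexample for each omission. We do not revisit the applications in CNS or their recentered test.

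Our paper owes its framework and overall plan to CNS. We also reuse their chaining bound, their way of combining two estimates through a lattice supremum, their inward perturbation of the inequalities, and their quantile argument. All of these are proved here. The direct rate argument is standard for minimum distance estimators (Pakes and Pollard, 1989). The Newton scheme goes back to Lyusternik (1934) and Graves (1950) for equations, and to Robinson (1972, 1976) for mixed systems. We claim only the way these tools are combined, the weaker rate conditions, and the examples. Apart from textbook facts, the one result we quote is the entropy bound of Dudley (1967).

Related work obtains uniform validity for other procedures. Zhu (2020) treats convex restrictions, Fang and Seo (2021) convex cones, Loh (2026) a re-optimization bootstrap, and Fry (2026) quasi-unconstrained estimators. We know of no other proof of the two theorems of CNS.

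Section 2 previews the argument in a linear model. Section 3 states the results, and Section 4 gives the counterexamples. The proofs are in the Appendix.

## 2 Illustration for Linear Instrumental Variables

Suppose $E_P[(Y-W'\theta_0)Z]=0$ and that $\theta_0$ belongs to $R=\{\theta:F\theta=f,\ G\theta\le g\}$. Set $\mathbb M_n(\theta)=n^{-1/2}\sum_i(Y_i-W_i'\theta)Z_i$ and $\hat{\mathbb D}_n=-n^{-1}\sum_iZ_iW_i'$. The minimized GMM criterion is exactly

$$\inf_{h:\ \theta_0+h/\sqrt n\in R}\|\hat\Sigma_n\{\mathbb M_n(\theta_0)+\hat{\mathbb D}_nh\}\|_2 .$$

The bootstrap replaces $\mathbb M_n(\theta_0)$ by a simulated draw. For the constrained estimator $\hat\theta_n$ and a slackness parameter $r_n$, it minimizes over those $h$ with

$$Fh=0,\qquad G_jh\le\sqrt n\max\{0,\ g_j-G_j\hat\theta_n-r_n\}\quad\text{for all }j.$$

If $\max_j|G_j(\hat\theta_n-\theta_0)|\le r_n$, every such $h$ satisfies $\theta_0+h/\sqrt n\in R$. The bootstrap thus minimizes an objective of the same form over a smaller set, and its quantiles are conservative. The general proof consists of the same two steps.

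## 3 General Analysis

Let $V=(X,Z_1,\dots,Z_{\mathcal J})$ have law $P\in\mathbf P$, with $\mathcal J$ fixed. Define

$$\Theta_0=\{\theta\in\Theta:E_P[\rho_\jmath(X,\theta)|Z_\jmath]=0\text{ for all }\jmath\},\qquad R=\{\theta\in\mathbf B:\Upsilon_F(\theta)=0,\ \Upsilon_G(\theta)\le0\}.$$

The null hypothesis is that $P$ belongs to $\mathbf P_0=\{P\in\mathbf P:\Theta_0\cap R\ne\emptyset\}$.

All assumptions, orders of magnitude, and limits of probabilities below are uniform in $P\in\mathbf P_0$. The symbol $\lesssim$ hides constants free of $n$ and $P$. Gaussian processes are separable, and probabilities are outer probabilities where needed. The constants $0<\epsilon\le1\le M<\infty$ are common to all assumptions, which entails no loss of generality.

**Assumption 3.1.** (i) $\{V_i\}_{i=1}^n$ is an i.i.d. sample from $P$; (ii) $\Theta$ is a subset of a Banach space $\mathbf B$; (iii) $\Upsilon_F$ maps $\mathbf B$ to a Banach space $\mathbf F$, and $\Upsilon_G$ maps $\mathbf B$ to an AM space $\mathbf G$ with unit $\mathbf{1_G}$.

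We use three properties of $\mathbf G$ (Aliprantis and Border, 2006, Chapters 8 and 9). It is a vector lattice, its positive cone is closed, and $\|g\|_{\mathbf G}\le c$ implies $-c\mathbf{1_G}\le g\le c\mathbf{1_G}$.

### 3.1 Main Results

#### 3.1.1 The Statistic

Let $q_\jmath$ be a vector of $k_{n,\jmath}$ functions of $Z_\jmath$, and put $k_n=\sum_\jmath k_{n,\jmath}$. For $f=(f_1,\dots,f_{\mathcal J})$, let $f*q\in\mathbf R^{k_n}$ stack the vectors $f_\jmath q_\jmath$. Define

$$\mathbb M_n(\theta)=\frac1{\sqrt n}\sum_{i=1}^n\rho(X_i,\theta)*q(Z_i),\qquad \mu_P(\theta)=E_P[\rho(X,\theta)*q(Z)],\qquad \mathbb G_n=\mathbb M_n-\sqrt n\mu_P .$$

Fix $p\in[2,\infty]$, write $\|v\|_{\Sigma,p}=\|\Sigma v\|_p$, and let $\|\cdot\|_{o,p}$ be the operator norm induced by $\|\cdot\|_p$. For a weighting matrix $\hat\Sigma_n$ and a sieve $\Theta_n\subseteq\Theta$, set

$$Q_n(\theta)=n^{-1/2}\|\mathbb M_n(\theta)\|_{\hat\Sigma_n,p},\qquad I_n(R)=\inf_{\theta\in\Theta_n\cap R}\sqrt nQ_n(\theta).$$

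The linear span $\mathbf B_n$ of $\Theta_n\cap R$ is finite dimensional. For two norms on it, let $\mathcal S_n(\mathbf A_1,\mathbf A_2)=\sup_{0\ne b\in\mathbf B_n}\|b\|_{\mathbf A_1}/\|b\|_{\mathbf A_2}$. Each $\theta\in\Theta\cap R$ has an approximation $\Pi_n\theta\in\Theta_n\cap R$, and $\Theta^{\rm r}_{0n}=\Pi_n(\Theta_0\cap R)$. The numerical derivative $\hat{\mathbb D}_n$ of CNS is defined by the identity

$$\mathbb M_n(\theta+h/\sqrt n)=\mathbb M_n(\theta)+\hat{\mathbb D}_n(\theta)[h].\tag{1}$$

#### 3.1.2 Strong Approximation

Let $\mathcal F_n=\{\rho_\jmath(\cdot,\theta):\theta\in\Theta_n\cap R,\ \jmath\le\mathcal J\}$. Write $N_P(u)$ for its bracketing number under the $L^2_P$ norm $\|\cdot\|_{P,2}$, and set $J_P(x)=\int_0^x\sqrt{1+\log N_P(u)}\,du$.

**Assumption 3.2.** (i) All coordinates of $q$ are bounded in absolute value by $B_n\ge1$; (ii) the eigenvalues of $E_P[q_\jmath q_\jmath']$ are bounded; (iii) $\mathcal F_n$ has an envelope $F_n$ with $\sup_P\|F_n\|_{P,2}<\infty$ and $\sup_PJ_P(\|F_n\|_{P,2})\le J_n<\infty$.

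**Assumption 3.3.** (i) For some $0<a_n=o(1)$, $\sup_{\Theta_n\cap R}\|\mathbb G_n-\mathbb W_P\|_p=o_P(a_n)$, where $\mathbb W_P$ is centered Gaussian with the covariance of $\mathbb G_n$; (ii) for a norm $\|\cdot\|_{\mathbf E}$ and constants $\kappa_\rho>0$ and $K_\rho$, $E_P\|\rho(X,\theta_1)-\rho(X,\theta_2)\|_2^2\le K_\rho^2\|\theta_1-\theta_2\|_{\mathbf E}^{2\kappa_\rho}$ on $\Theta_n\cap R$.

These assumptions control the size and the modulus of continuity of $\mathbb W_P$ through

$$b_n=k_n^{1/p}\sqrt{\log(1+k_n)}\,B_nJ_n,\qquad \psi_n(\delta)=k_n^{1/p}\sqrt{\log(1+k_n)}\,B_n\sup_PJ_P(\delta^{\kappa_\rho}).$$

The integrand in $J_P$ is nonincreasing and at least one. Hence

$$\psi_n(c\delta)\le c^{\kappa_\rho}\psi_n(\delta)\ \text{ for }c\ge1,\qquad \psi_n(\delta)\ge\delta^{\kappa_\rho}\sqrt{\log2}.\tag{2}$$

Next let $d_n(\theta)$ be the $\|\cdot\|_{\mathbf E}$-distance from $\theta$ to $\Theta^{\rm r}_{0n}$, and put $m_{P,\jmath}(\theta)=E_P[\rho_\jmath(X,\theta)|Z_\jmath]$. The matrix $\Sigma_P$ is the one in Assumption 3.7.

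**Assumption 3.4.** For some sets $\mathcal V_n(P)\subseteq\Theta_n\cap R$ and constants $0<\nu_n^{-1}=O(1)$: (i) every $\theta\in\mathcal V_n(P)$ satisfies $\nu_n^{-1}d_n(\theta)\le\sup_{\theta_0\in\Theta^{\rm r}_{0n}}\|\mu_P(\theta)-\mu_P(\theta_0)\|_{\Sigma_P,p}$; (ii) with probability tending to one, some $\hat\theta_n\in\mathcal V_n(P)$ satisfies $\sqrt nQ_n(\hat\theta_n)\le I_n(R)+o(a_n)$.

**Assumption 3.5.** There are a norm $\|\cdot\|_{\mathbf L}$, linear maps $\nabla m_{P,\jmath}(\theta):\mathbf B\to L^2_P$, and a constant $K_m$ such that, for $h\in\mathbf B_n$ and $\theta_1,\theta_2\in\Theta_n\cap R$ with $d_n(\theta_1)\vee d_n(\theta_2)\le\epsilon$:

(i) $\|m_{P,\jmath}(\theta_1)-m_{P,\jmath}(\theta_2)-\nabla m_{P,\jmath}(\theta_2)[\theta_1-\theta_2]\|_{P,2}\le K_m\|\theta_1-\theta_2\|_{\mathbf L}\|\theta_1-\theta_2\|_{\mathbf E}$;

(ii) $\|\nabla m_{P,\jmath}(\theta_1)[h]-\nabla m_{P,\jmath}(\theta_2)[h]\|_{P,2}\le K_m\|\theta_1-\theta_2\|_{\mathbf L}\|h\|_{\mathbf E}$;

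(iii) $\|\nabla m_{P,\jmath}(\theta_2)[h]\|_{P,2}\le M\|h\|_{\mathbf E}$.

**Assumption 3.6.** (i) $\psi_n(\mathcal R_n)=o(a_n)$, where $\mathcal R_n=\nu_nb_n/\sqrt n$; (ii) $\sup_{\Theta^{\rm r}_{0n}}\sqrt n\|\mu_P\|_{\Sigma_P,p}=o(a_n)$.

**Assumption 3.7.** (i) $\|\hat\Sigma_n-\Sigma_P\|_{o,p}=o_P(1\wedge a_n/b_n)$ for some matrices $\Sigma_P>0$; (ii) $\|\Sigma_P\|_{o,p}$ and $\|\Sigma_P^{-1}\|_{o,p}$ are bounded.

Assumption 3.4 yields the rate of convergence $\mathcal R_n$, and Assumption 3.6(i) makes the oscillation of $\mathbb W_P$ negligible at that scale. To state the approximation, set $\mathbb D_P(\theta)[h]=E_P[\nabla m_P(\theta)[h]*q]$ and

$$V_n(\theta,R|\ell)=\{h\in\mathbf B_n:\theta+h/\sqrt n\in\Theta_n\cap R,\ \|h/\sqrt n\|_{\mathbf E}\le\ell\},$$

$$U_P(R|\ell)=\inf_{\theta_0\in\Theta^{\rm r}_{0n}}\ \inf_{h\in V_n(\theta_0,R|\ell)}\|\mathbb W_P(\theta_0)+\mathbb D_P(\theta_0)[h]\|_{\Sigma_P,p}.$$

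**Theorem 3.1.** *Suppose Assumptions 3.1(i), 3.2–3.4, 3.5(i), 3.6, and 3.7 hold.*

*(i) If $\ell_n>0$ satisfies $\psi_n(\ell_n)=o(a_n)$ and $K_m\ell_n^2\mathcal S_n(\mathbf L,\mathbf E)=o(a_n/\sqrt n)$, then*

$$I_n(R)\le U_P(R|\ell_n)+o_P(a_n).$$

*(ii) If $K_m\mathcal R_n^2\mathcal S_n(\mathbf L,\mathbf E)=o(a_n/\sqrt n)$, then there are sequences as in (i) with $\mathcal R_n=o(\ell_n)$, and each of them satisfies*

$$I_n(R)=U_P(R|\ell_n)+o_P(a_n).$$

By (2), the conditions of part (i) force $\ell_n\to0$.

#### 3.1.3 Bootstrap Approximation

For i.i.d. standard normal weights $\omega_i$ independent of the data, and tuning parameters $\tau_n\ge0$ and $\ell_n,r_n>0$, define

$$\hat{\mathbb W}_n(\theta)=\frac1{\sqrt n}\sum_{i=1}^n\omega_i\Big\{\rho(X_i,\theta)*q(Z_i)-\frac{\mathbb M_n(\theta)}{\sqrt n}\Big\},\qquad \hat\Theta^{\rm r}_n=\Big\{\theta\in\Theta_n\cap R:Q_n(\theta)\le\frac{I_n(R)}{\sqrt n}+\tau_n\Big\}.$$

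Let $\hat V_n(\theta,R|\ell_n)$ be the set of $h\in\mathbf B_n$ for which $u=h/\sqrt n$ satisfies $\|u\|_{\mathbf B}\le\ell_n$ and

$$\Upsilon_F(\theta+u)=0,\qquad \Upsilon_G(\theta+u)\le\big(\Upsilon_G(\theta)-K_gr\|u\|_{\mathbf B}\mathbf{1_G}\big)\vee(-r\mathbf{1_G})\tag{3}$$

with $r=r_n$. If $r_n=+\infty$, condition (3) is imposed for every finite $r$. The constant $K_g$ is the one in Assumption 3.8. The bootstrap statistic is

$$\hat U_n(R|\ell_n)=\inf_{\theta\in\hat\Theta^{\rm r}_n}\ \inf_{h\in\hat V_n(\theta,R|\ell_n)}\|\hat{\mathbb W}_n(\theta)+\hat{\mathbb D}_n(\theta)[h]\|_{\hat\Sigma_n,p}.$$

Write $(A)^\epsilon$ for the points of $\mathbf B_n$ within $\|\cdot\|_{\mathbf B}$-distance $\epsilon$ of $A$. Let $\mathbf F_n$ be the closed span of $\Upsilon_F(\mathbf B_n)$, and put $\bar{\mathcal R}_n=\mathcal R_n+\nu_n\tau_n$.

**Assumption 3.8.** On $(\Theta^{\rm r}_{0n})^\epsilon$, $\Upsilon_G$ is Fréchet differentiable, $\nabla\Upsilon_G$ is $K_g$-Lipschitz, and $\|\nabla\Upsilon_G\|_o\le M$.

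**Assumption 3.9.** On $(\Theta^{\rm r}_{0n})^\epsilon$, $\Upsilon_F$ is Fréchet differentiable, $\nabla\Upsilon_F$ is $K_f$-Lipschitz, and $\nabla\Upsilon_F(\theta):\mathbf B_n\to\mathbf F_n$ has a right inverse with $K_f\|\nabla\Upsilon_F(\theta)^-\|_o\le M$.

**Assumption 3.10.** Either (i) $\Upsilon_F$ is affine, or (ii) each $\theta_0\in\Theta^{\rm r}_{0n}$ has a direction $d\in\mathbf B_n$ with $\|d\|_{\mathbf B}\le M$, $\nabla\Upsilon_F(\theta_0)[d]=0$, and $\Upsilon_G(\theta_0)+\nabla\Upsilon_G(\theta_0)[d]\le-\epsilon\mathbf{1_G}$.

Assumption 3.10(ii) is a uniform constraint qualification in the sense of Mangasarian and Fromovitz (1967). CNS also list Taylor remainder bounds and a bound on $\nabla\Upsilon_F$, which we do not need.

**Assumption 3.11.** $\sup_{\Theta_n\cap R}\|\hat{\mathbb W}_n-\mathbb W_P^\star\|_p=o_P(a_n)$ for a copy $\mathbb W_P^\star$ of $\mathbb W_P$ that is independent of the data.

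**Assumption 3.12.** (i) $\|\cdot\|_{\mathbf E}\le M\|\cdot\|_{\mathbf B}$ on $\mathbf B_n$. With probability tending to one, (ii) $(\hat\Theta^{\rm r}_n)^\epsilon\subseteq\Theta_n$ and (iii) $\hat\Theta^{\rm r}_n\subseteq\mathcal V_n(P)$.

**Assumption 3.13.**

(i) Either $\bar{\mathcal R}_n\mathcal S_n(\mathbf B,\mathbf E)=o(1)$, or $\Upsilon_F$ and $\Upsilon_G$ are affine and $(\Theta^{\rm r}_{0n})^\epsilon\subseteq\Theta_n$;

(ii) $\psi_n(\ell_n\vee\nu_n\tau_n)=o(a_n)$, and both $K_m\ell_n(\ell_n+\bar{\mathcal R}_n)\mathcal S_n(\mathbf L,\mathbf E)$ and $K_f\ell_n\bar{\mathcal R}_n\mathcal S_n(\mathbf B,\mathbf E)$ are $o(a_n/\sqrt n)$;

(iii) $\bar{\mathcal R}_n\mathcal S_n(\mathbf B,\mathbf E)=o(r_n)$.

Let $U_P^\star$ denote $U_P$ computed from $\mathbb W_P^\star$.

**Theorem 3.2.** *Suppose Assumptions 3.1–3.3, 3.4(i), and 3.5–3.13 hold. Then*

$$\hat U_n(R|\ell_n)\ge U_P^\star(R|2M\ell_n)+o_P(a_n).$$

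This is the conclusion of CNS, with their sequence $\tilde\ell_n\asymp\ell_n$ made explicit. Two of their requirements are absent: $\ell_n^2=o(a_n/\sqrt n)$ when $K_f>0$, and $\limsup\ell_n/r_n<1/2$ when $K_g>0$.

Two conditions are present that their statement does not list. The first is Assumption 3.6(i). CNS assume it in their Theorem S.3.1, from which they deduce Theorem 3.2, and in their result on size. The second is the inclusion $(\Theta^{\rm r}_{0n})^\epsilon\subseteq\Theta_n$ in Assumption 3.13(i). Their proof needs it to keep perturbations of $\Theta^{\rm r}_{0n}$ inside the sieve. It matters only if both constraint maps are affine and $r_n$ is unbounded, since otherwise their own Assumption 3.13 gives the first alternative.

### 3.2 The Test

Let $\hat c_n$ be the $1-\alpha$ quantile of $\hat U_n(R|\ell_n)$ given the data. Passing from couplings to size requires anti-concentration.

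**Assumption 3.14.** For some $\eta\ge0$, some $\varrho_n=o(1/a_n)$, and every $\tilde\ell_n\asymp\ell_n$: (i) $P(I_n(R)>\hat c_n)=P(I_n(R)>\hat c_n\vee\eta)+o(1)$; (ii) $\sup_{t>\eta-a_n}P(|U_P(R|\tilde\ell_n)-t|\le x)\le\varrho_n(x\wedge1)+o(1)$ for $x>0$.

**Corollary 3.1.** *Under Assumptions 3.1–3.14, $\limsup_{n\to\infty}\sup_{P\in\mathbf P_0}P(I_n(R)>\hat c_n)\le\alpha$.*

## 4 Necessity of the Restored Conditions

Each example below satisfies all hypotheses printed in Theorem 3.2 of CNS and violates exactly one restored condition. In each, the conclusion fails for every $\tilde\ell_n\asymp\ell_n$. The examples are artificial, and the proofs do not use them.

In both, $\mathbf P=\{P\}$, $X\sim N(0,1)$, $Z$ is constant, $q_\jmath=1$, $p=2$, and $\hat\Sigma_n=\Sigma_P=I$. The space $\mathbf B$ is $l^1$, with unit vectors $e_j$, and $\Theta_n=\{\theta\in\Theta:\theta_j=0\text{ for }j>n\}$. We take $\Upsilon_F=0$, an affine $\Upsilon_G$ with values in $l^\infty$, $K_m=K_f=K_g=\tau_n=0$, $r_n=n$, and $\mathbf L=\mathbf E$.

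The residuals have the form $aX+c$ with $|a|,|c|\le2$. We may thus take $J_n\asymp1$ and $\kappa_\rho=1$, and $\psi_n(\delta)\lesssim\delta\sqrt{\log(1/\delta)}$ for $\delta\le1/2$. The process $\mathbb G_n$ is exactly Gaussian. Moreover, $n^{-1/2}\sum_i\omega_i(X_i-\bar X_n)=\hat\sigma_n\xi$, where $\xi\sim N(0,1)$ is independent of the data and $\hat\sigma_n=1+O_P(n^{-1/2})$. Replacing $\hat\sigma_n$ by one gives $\mathbb W_P^\star$. Both couplings therefore hold with $a_n=n^{-0.1}$.

**Example 4.1 (Assumption 3.6(i) fails).** Let $\mathbf E=\mathbf B$, and set

$$\Theta=\{\|\theta\|_1\le2\},\qquad R=\Big\{\theta\ge0,\ \sum_j\theta_j\le1\Big\},\qquad \rho(X,\theta)=\Big(1-\sum_j\theta_j\Big)X+\sum_j\frac{\theta_j}j .$$

Then $\Theta_0\cap R=\{0\}$. The other assumptions hold with $\Pi_n0=0$, $\mathcal V_n(P)=\Theta_n\cap R$, $\nu_n=n$, and $\ell_n=1/n$.

On the event $\bar X_n>1/n$, whose probability tends to $1/2$, the point $e_n$ minimizes $Q_n$. Since $\hat{\mathbb W}_n(e_n)=0$, we get $\hat U_n(R|\ell_n)=0$ on that event. However, $U_P^\star(R|\tilde\ell_n)\ge|\xi|-\sqrt n\tilde\ell_n=|\xi|-o(1)$. ∎

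**Example 4.2 (The inclusion fails).** Let $\|\theta\|_{\mathbf E}=\sum_jj^{-0.4}|\theta_j|$, and set

$$\Theta=\{\|\theta\|_1\le1\}\cup\{2e_j:j\ge2\},\qquad R=\{\theta_j\ge0\text{ for }j\ge2\},\qquad \rho(X,\theta)=\Big(X-\theta_1,\ \sum_{j\ge2}j^{-0.7}\theta_j\Big).$$

Again $\Theta_0\cap R=\{0\}$. Take $\Pi_n0=2e_n$, which converges to $0$ under $\|\cdot\|_{\mathbf E}$. Also take $\mathcal V_n(P)=\{te_1:|t|\le1\}$, $\nu_n=2n^{0.3}$, and $\ell_n=n^{-1/2}$.

Assumption 3.4(i) then holds. Both $\mathcal R_n$ and $\sqrt n\|\mu_P(2e_n)\|_2$ are of order $n^{-0.2}$, which gives Assumption 3.6. Further, $\mathcal R_n\mathcal S_n(\mathbf B,\mathbf E)\asymp n^{0.2}=o(r_n)$. With probability tending to one, $\hat\Theta^{\rm r}_n=\{\bar X_ne_1\}$, which gives Assumption 3.12.

The directions $te_1$ with $|t|\le1$ are feasible in the bootstrap, so $\hat U_n(R|\ell_n)\le(|\xi|-1)^++o_P(1)$. All other points of $\Theta_n$ are at $\|\cdot\|_{\mathbf E}$-distance at least $n^{-0.4}$ from $2e_n$. Hence $V_n(2e_n,R|\tilde\ell_n)=\{0\}$ for large $n$, and $U_P^\star(R|\tilde\ell_n)=|\xi|$. ∎

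# Appendix

## A.1 Rate of Convergence

We use Dudley's bound in the following form (van der Vaart and Wellner, 1996, Theorem 2.2.4 and Corollary 2.2.8). Let $W$ be a separable centered Gaussian process with semimetric $\sigma(s,t)=\{E(W_s-W_t)^2\}^{1/2}$. Let $D(u)$ be the largest number of indices at mutual distances exceeding $u$. Then, for a universal constant $K$,

$$E\sup_{\sigma(s,t)\le x}|W_s-W_t|\le K\int_0^x\sqrt{\log(1+D(u))}\,du.$$

**Lemma A.1.1.** *Under Assumptions 3.2 and 3.3, with suprema over $\Theta_n\cap R$,*

$$E\sup_\theta\|\mathbb W_P(\theta)\|_p\lesssim b_n,\qquad E\sup_{\|\theta_1-\theta_2\|_{\mathbf E}\le\delta}\|\mathbb W_P(\theta_1)-\mathbb W_P(\theta_2)\|_p\lesssim\psi_n(\delta).$$

*Proof:* Regard the coordinates of $\mathbb W_P$ as one real process $W$ indexed by pairs $(k,\theta)$, and adjoin an index $o$ with $W_o=0$. If coordinate $k$ belongs to equation $\jmath$, then

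$$\sigma((k,\theta_1),(k,\theta_2))\le B_n\|\rho_\jmath(\cdot,\theta_1)-\rho_\jmath(\cdot,\theta_2)\|_{P,2},\qquad \sigma((k,\theta),o)\le B_n\|F_n\|_{P,2}.$$

Two functions in the same $u$-bracket are within $u$ of each other, so $D(B_nu)\le1+k_nN_P(u)$. Dudley's bound gives

$$E\sup_{\sigma(s,t)\le B_nx}|W_s-W_t|\lesssim B_n\sqrt{\log(1+k_n)}\,J_P(x).$$

Take $x=\|F_n\|_{P,2}$ for the first claim and $x=K_\rho\delta^{\kappa_\rho}$ for the second. Conclude with $\|v\|_p\le k_n^{1/p}\|v\|_\infty$ and $J_P(cx)\le(1\vee c)J_P(x)$. ∎

We record three consequences for later use.

*Weights.* Let $\zeta_n=\|\hat\Sigma_n\Sigma_P^{-1}-I\|_{o,p}$. By Assumption 3.7, $\zeta_n=o_P(1\wedge a_n/b_n)$. We work throughout on the event $\zeta_n\le1/2$, whose probability tends to one. Since $\|(\hat\Sigma_n-\Sigma_P)v\|_p\le\zeta_n\|v\|_{\Sigma_P,p}$, there is a constant $C$ such that, for all $v$ and $w$,

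$$(1-\zeta_n)\|w\|_{\Sigma_P,p}-C\|v-w\|_p\ \le\ \|v\|_{\hat\Sigma_n,p}\ \le\ (1+\zeta_n)\|w\|_{\Sigma_P,p}+C\|v-w\|_p.\tag{A.1}$$

*Size of $U_P$.* The choice $h=0$ is always feasible. Lemma A.1.1 therefore gives, for any $\ell_n$,

$$U_P(R|\ell_n)=O_P(b_n),\qquad \zeta_nU_P(R|\ell_n)=o_P(a_n),\tag{A.2}$$

and the same holds for $U_P^\star$.

*A trivial case.* If $b_n=o(a_n)$, then (A.2) makes the lower bounds on $I_n(R)$ and $\hat U_n(R|\ell_n)$ in Theorems 3.1(ii) and 3.2 immediate. Every subsequence has a further subsequence along which $b_n=o(a_n)$ or $a_n=O(b_n)$. In proving those two lower bounds we may thus assume $a_n=O(b_n)$.

**Lemma A.1.2.** *Let Assumptions 3.2, 3.3, 3.4(i), 3.6(ii), and 3.7 hold, with $a_n=O(b_n)$. For any constants $t_n\ge0$,*

$$\sup\{d_n(\theta):\theta\in\mathcal V_n(P),\ Q_n(\theta)\le I_n(R)/\sqrt n+t_n\}=O_P(\mathcal R_n+\nu_nt_n).$$

*Proof:* The coupling and Lemma A.1.1 give $\sup_{\Theta_n\cap R}\|\mathbb G_n\|_p=O_P(b_n)$. Evaluating $Q_n$ at a point of $\Theta^{\rm r}_{0n}$ and using Assumption 3.6(ii) then gives $I_n(R)=O_P(b_n)$. By Assumptions 3.4(i) and 3.6(ii) and by (A.1), uniformly over the stated set,

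$$\frac{\sqrt n}{\nu_n}d_n(\theta)\le\sqrt n\|\mu_P(\theta)\|_{\Sigma_P,p}+o(a_n)\le2\sqrt nQ_n(\theta)+O_P(b_n)\le2\sqrt nt_n+O_P(b_n).\quad∎$$

## A.2 Strong Approximation

*Proof of Theorem 3.1:* Let $\mathcal N_n$ be the set of points $\theta_0+h/\sqrt n$ with $\theta_0\in\Theta^{\rm r}_{0n}$ and $h\in V_n(\theta_0,R|\ell_n)$. Assumptions 3.3(i), 3.6(ii), and 3.7(ii) give $\mathbb M_n=\mathbb W_P+o_P(a_n)$ uniformly on $\Theta^{\rm r}_{0n}$. By identity (1) and Lemma A.2.1 below, applied with $\theta=\theta_0$ and $\delta_n=0$,

$$\mathbb M_n(\theta_0+h/\sqrt n)=\mathbb W_P(\theta_0)+\mathbb D_P(\theta_0)[h]+o_P(a_n)$$

under $\|\cdot\|_p$, uniformly in $(\theta_0,h)$. Taking infima in (A.1) and using (A.2) yields

$$\inf_{\theta\in\mathcal N_n}\sqrt nQ_n(\theta)=U_P(R|\ell_n)+o_P(a_n).\tag{A.3}$$

Part (i) follows because $\mathcal N_n\subseteq\Theta_n\cap R$.

For part (ii), Assumption 3.6(i) and (2) show that $\ell_n=c_n\mathcal R_n$ is admissible if $c_n\to\infty$ slowly enough. Now take any admissible $\ell_n$ with $\mathcal R_n=o(\ell_n)$. Assumption 3.4(ii) and Lemma A.1.2, with $t_n=o(a_n/\sqrt n)$, give $d_n(\hat\theta_n)=O_P(\mathcal R_n)$. Hence $\hat\theta_n\in\mathcal N_n$ with probability tending to one. On that event the left side of (A.3) is at most $I_n(R)+o(a_n)$, which is the reverse inequality. ∎

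**Lemma A.2.1.** *Let Assumptions 3.2, 3.3, and 3.5(i)(ii) hold. Suppose $\psi_n(\ell_n\vee\delta_n)=o(a_n)$ and $K_m\ell_n(\ell_n+\delta_n)\mathcal S_n(\mathbf L,\mathbf E)=o(a_n/\sqrt n)$. Then*

$$\sup\|\hat{\mathbb D}_n(\theta)[h]-\mathbb D_P(\theta_0)[h]\|_p=o_P(a_n).$$

*The supremum is over $\theta_0\in\Theta^{\rm r}_{0n}$, $\theta\in\Theta_n\cap R$ with $\|\theta-\theta_0\|_{\mathbf E}\le\delta_n$, and $h\in V_n(\theta,R|\ell_n)$. If it is restricted to $\theta=\theta_0$, Assumption 3.5(ii) is not needed.*

*Proof:* For a unit vector $v$ and $f_\jmath\in L^2_P$, the Cauchy–Schwarz inequality and Assumption 3.2(ii) give $|E_P[f_\jmath\,v'q_\jmath]|\lesssim\|f_\jmath\|_{P,2}$. Since $p\ge2$,

$$\|E_P[f*q]\|_p\le\|E_P[f*q]\|_2\lesssim\max_\jmath\|f_\jmath\|_{P,2}.\tag{A.4}$$

Put $u=h/\sqrt n$ and $f_\jmath=m_{P,\jmath}(\theta+u)-m_{P,\jmath}(\theta)-\nabla m_{P,\jmath}(\theta_0)[u]$. By iterated expectations,

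$$\hat{\mathbb D}_n(\theta)[h]-\mathbb D_P(\theta_0)[h]=\{\mathbb G_n(\theta+u)-\mathbb G_n(\theta)\}+\sqrt nE_P[f*q].$$

The first term is uniformly $o_P(a_n)$ by the coupling and Lemma A.1.1. By (2), eventually $\ell_n+\delta_n\le\epsilon$, so Assumption 3.5 applies and gives

$$\|f_\jmath\|_{P,2}\le K_m(\|u\|_{\mathbf L}+\|\theta-\theta_0\|_{\mathbf L})\|u\|_{\mathbf E}\le K_m\mathcal S_n(\mathbf L,\mathbf E)(\ell_n+\delta_n)\ell_n.$$

By (A.4), the second term is $o(a_n)$. ∎

## A.3 Bootstrap Approximation

*Proof of Theorem 3.2:* Assumptions 3.6(i) and 3.13(ii) and (2) give $\psi_n(\bar{\mathcal R}_n)=o(a_n)$ and $\ell_n\to0$. Let $\delta_n=c_n\bar{\mathcal R}_n$, where $c_n\to\infty$ so slowly that $\psi_n(\delta_n)=o(a_n)$ and Assumption 3.13 holds with $\delta_n$ in place of $\bar{\mathcal R}_n$. Put $\beta_n=\delta_n\mathcal S_n(\mathbf B,\mathbf E)$.

By Assumption 3.12 and Lemma A.1.2, two things hold with probability tending to one. First, $(\hat\Theta^{\rm r}_n)^\epsilon\subseteq\Theta_n$. Second, each $\theta\in\hat\Theta^{\rm r}_n$ has a $\theta_0\in\Theta^{\rm r}_{0n}$ with $\|\theta-\theta_0\|_{\mathbf E}\le\delta_n$, and hence $\|\theta-\theta_0\|_{\mathbf B}\le\beta_n$. We work on this event, with $n$ large.

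Take any $\theta\in\hat\Theta^{\rm r}_n$ and $h\in\hat V_n(\theta,R|\ell_n)$. By (3), $\theta+h/\sqrt n\in R$, so Assumption 3.12(i)(ii) gives $h\in V_n(\theta,R|M\ell_n)$. Assumption 3.13(i)(iii) allows us to apply Lemma A.4.1 below to $u=h/\sqrt n$. We obtain $h_0\in\mathbf B_n$ with

$$\theta_0+h_0/\sqrt n\in R,\qquad \|h_0/\sqrt n\|_{\mathbf B}\le2\ell_n,\qquad \|h_0-h\|_{\mathbf B}\lesssim K_f\beta_n\sqrt n\,\ell_n=o(a_n).\tag{A.5}$$

Under $\|\cdot\|_{\mathbf B}$, the point $\theta_0+h_0/\sqrt n$ is within $\beta_n+2\ell_n$ of $\theta$ and within $2\ell_n$ of $\theta_0$. It therefore lies in $\Theta_n$ under either alternative of Assumption 3.13(i). Thus $h_0\in V_n(\theta_0,R|2M\ell_n)$.

The difference between $\hat{\mathbb W}_n(\theta)+\hat{\mathbb D}_n(\theta)[h]$ and $\mathbb W_P^\star(\theta_0)+\mathbb D_P(\theta_0)[h_0]$ equals

$$\{\hat{\mathbb W}_n(\theta)-\mathbb W_P^\star(\theta)\}+\{\mathbb W_P^\star(\theta)-\mathbb W_P^\star(\theta_0)\}+\{\hat{\mathbb D}_n(\theta)[h]-\mathbb D_P(\theta_0)[h]\}+\mathbb D_P(\theta_0)[h-h_0].$$

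Each term is $o_P(a_n)$ uniformly in $(\theta,h)$. For the first three, this follows respectively from Assumption 3.11, Lemma A.1.1, and Lemma A.2.1 with $M\ell_n$ in place of $\ell_n$. For the last, it follows from (A.4), (A.5), and Assumptions 3.5(iii) and 3.12(i). Applying (A.1) and taking the infimum over $(\theta,h)$ gives

$$\hat U_n(R|\ell_n)\ge(1-\zeta_n)U_P^\star(R|2M\ell_n)-o_P(a_n),$$

and (A.2) completes the proof. ∎

*Proof of Corollary 3.1:* Write $U=U_P(R|2M\ell_n)$, $U^\star=U_P^\star(R|2M\ell_n)$, and let $H$ be their common distribution function. By Theorem 3.2 and Markov's inequality,

$$\pi_n=P\big(U^\star>\hat U_n(R|\ell_n)+a_n/2\ \big|\ \{V_i\}_{i=1}^n\big)=o_P(1).$$

Since $U^\star$ is independent of the data, $H(\hat c_n+a_n/2)\ge1-\alpha-\pi_n$.

Fix $\gamma\in(0,1-\alpha)$ and let $c$ be the $1-\alpha-\gamma$ quantile of $H$. With probability tending to one, $\hat c_n\ge c-a_n/2$ and, by Theorem 3.1(i), $I_n(R)\le U+a_n/2$. For $t=c\vee\eta$, Assumption 3.14 then gives

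$$P(I_n(R)>\hat c_n)\le P(U>t)+P(|U-t|\le a_n)+o(1)\le\alpha+\gamma+\varrho_na_n+o(1).$$

Let $n\to\infty$ and then $\gamma\to0$. ∎

## A.4 Local Parameter Space

This section is deterministic. Norms without a subscript are those of $\mathbf B$, $\mathbf F$, or $\mathbf G$.

**Lemma A.4.1.** *Let Assumptions 3.1(ii)(iii) and 3.8–3.10 hold. There are constants $s>0$ and $C<\infty$, depending only on $\epsilon$, $M$, $K_f$, and $K_g$, with the following property. Let $\theta_0\in\Theta^{\rm r}_{0n}$, $\theta\in\mathbf B_n\cap R$, and $\delta=\|\theta-\theta_0\|$. Suppose $u\in\mathbf B_n$ satisfies (3) for some $r\ge M\delta$. Unless both constraint maps are affine, suppose also that $\delta+\|u\|\le s/2$. Then some $u_0\in\mathbf B_n$ satisfies*

$$\theta_0+u_0\in R,\qquad \|u_0-u\|\le\min\{1,\,CK_f\delta\}\,\|u\|.$$

*Proof:* We will choose $s\le\epsilon$. The Lipschitz conditions and the bound on $\nabla\Upsilon_G$ then hold on the ball $\mathcal B=\{y\in\mathbf B_n:\|y-\theta_0\|\le s\}$. If both maps are affine, their derivatives are constant and these bounds hold on all of $\mathbf B_n$.

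**Step 1: (Translation).** For $\Upsilon\in\{\Upsilon_F,\Upsilon_G\}$, with Lipschitz constant $K\in\{K_f,K_g\}$ for its derivative, set

$$\Delta(t)=\Upsilon(\theta+tu)-\Upsilon(\theta_0+tu),\qquad t\in[0,1].$$

Then $\|\Delta'(t)\|\le K\delta\|u\|$, so $\|\Delta(1)-\Delta(0)\|\le K\delta\|u\|$.

For $\Upsilon_F$ we have $\Delta(0)=0$ and $\Delta(1)=-\Upsilon_F(\theta_0+u)$. Hence

$$\|\Upsilon_F(\theta_0+u)\|\le K_f\delta\|u\|,\tag{A.6}$$

and the left side vanishes if $\Upsilon_F$ is affine.

For $\Upsilon_G$ we have $\Delta(0)\ge\Upsilon_G(\theta)$, because $\Upsilon_G(\theta_0)\le0$. We also have $\|\Delta(1)\|\le M\delta$ by the mean value inequality. Since $r\ge M\delta\ge\delta$,

$$\Delta(1)\ge\Upsilon_G(\theta)-K_gr\|u\|\mathbf{1_G}\qquad\text{and}\qquad\Delta(1)\ge-r\mathbf{1_G}.$$

Thus $\Delta(1)$ dominates the supremum in (3), and so $\Delta(1)\ge\Upsilon_G(\theta+u)$. By the definition of $\Delta(1)$, this says that $\Upsilon_G(\theta_0+u)\le0$.

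If $\Upsilon_F$ is affine or $K_f=0$, the lemma follows with $u_0=u$ and $s=\epsilon$.

**Step 2: (Correction).** Otherwise $K_f>0$, and Assumption 3.10(ii) supplies a direction $d$. Put $A=\nabla\Upsilon_F(\theta_0)$, so that $\|A^-\|_o\le N=M/K_f$. Define

$$\lambda=(1+MN)/\epsilon,\qquad L=\lambda M+N,$$

and choose $s\in(0,\epsilon]$ with $sK_fL\le1/2$ and $s(\lambda M+K_gL)\le1$. For $y\in\mathbf B_n$, define

$$\phi(y)=\|\Upsilon_F(y)\|,\qquad v(y)=\lambda\phi(y)\,d-A^-\Upsilon_F(y).$$

This is a Newton step tilted in the inward direction $d$. It satisfies $Av(y)=-\Upsilon_F(y)$ and $\|v(y)\|\le L\phi(y)$.

Suppose that $y$ and $y+v(y)$ lie in $\mathcal B$, that $\Upsilon_G(y)\le0$, and that $t=\lambda\phi(y)\le1$. Write $v=v(y)$ and $\phi=\phi(y)$. On $\mathcal B$, each derivative is within $Ks$ of its value at $\theta_0$. The mean value inequality therefore gives

$$\phi(y+v)=\|\Upsilon_F(y+v)-\Upsilon_F(y)-Av\|\le K_fsL\phi\le\phi/2\tag{A.7}$$

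and

$$\Upsilon_G(y+v)\le\Upsilon_G(y)+t\nabla\Upsilon_G(\theta_0)[d]+(MN+K_gsL)\phi\,\mathbf{1_G}.$$

Moreover, $\Upsilon_G(y)\le t\Upsilon_G(y)\le t\Upsilon_G(\theta_0)+tMs\mathbf{1_G}$. By Assumption 3.10(ii) and the choice of $\lambda$ and $s$,

$$\Upsilon_G(y+v)\le\{-\lambda\epsilon+MN+s(\lambda M+K_gL)\}\phi\,\mathbf{1_G}\le0.\tag{A.8}$$

Now set $y_0=\theta_0+u$ and $y_{j+1}=y_j+v(y_j)$. Step 1 gives $\Upsilon_G(y_0)\le0$, and (A.6) gives

$$2L\phi(y_0)\le2LK_f\delta\|u\|\le\|u\|\le s/2.$$

In particular, $\lambda\phi(y_0)\le1$, and every point within $2L\phi(y_0)$ of $y_0$ lies in $\mathcal B$. By induction using (A.7) and (A.8), for all $j\ge0$,

$$\Upsilon_G(y_j)\le0,\qquad \phi(y_j)\le2^{-j}\phi(y_0),\qquad \|y_{j+1}-y_0\|\le L\sum_{i\le j}\phi(y_i)\le2L\phi(y_0).$$

The steps are summable, so $y_j$ converges to some $\theta_0+u_0\in\mathcal B$. By continuity and the closedness of the positive cone, $\theta_0+u_0\in R$. Finally, $\|u_0-u\|\le2LK_f\delta\|u\|\le\|u\|$, which is the claim with $C=2L$. ∎
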